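\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{{\Bbbk}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\pol}{{\K[x_1,\ldots,x_n]}}
\newcommand{\wk}{{\widetilde K}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exas}[thm]{Examples}

\begin{document}

\title[Isotropy and conjugation of polynomial differential rings]
{On the isotropy and the conjugations of a polynomial differential ring in any number of variables}
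\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a derivation of an $n$-dimensional affine domain $A$ over an algebraically closed field of characteristic zero. We call $D$ partially linear if all elements of $A$ satisfy linear differential equations over a differential subfield of transcendence degree less than $n$. We prove that every other derivation has finite isotropy. If $A$ is a polynomial ring and such a $D$ has degree $d$, then the order of its isotropy and the degree of any automorphism conjugating it to a derivation of degree $\leq d$ are at most $C_nd^n$, with $C_n$ explicit. In particular, conjugacy to $D$ is decidable. Over $\C$, every holomorphic conjugation between $D$ and a polynomial vector field is polynomial. No assumption is made on the singularities or the invariant subvarieties of $D$.
\end{abstract}

\maketitle

\section{Introduction}

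Let $\K$ be an algebraically closed field of characteristic zero. An \emph{affine differential domain} is a pair $(A,D)$, where $A$ is a finitely generated $\K$-domain and $D$ is a $\K$-derivation of $A$. We write $K$ for the fraction field of $A$, $X=\spec A$ and $n=\dim X\geq1$. The \emph{isotropy} $\aut(D)$ is the group of $\K$-automorphisms of $A$ commuting with $D$. The two basic problems are to know when $\aut(D)$ is an algebraic group, as asked by Levcovitz, and to classify derivations up to conjugation.

For $A=\K[x,y]$, Baltazar and Pan \cite{BP} studied both problems by means of the invariant curves of $D$. They asked whether a non-algebraic isotropy forces $D$ to be locally nilpotent, and Pan \cite{Pa} proved that it does. See \cite{CF,CMP} for the related results on foliated surfaces. These proofs depend on the birational geometry of surfaces. In more variables, Montagard, Pan and Rittatore \cite{MPR} showed that the identity component of the isotropy of a simple derivation of $\pol$ is a unipotent algebraic group, and the isotropy is known for several explicit families (see for example \cite{MMS}). About the classification, they point out that essentially nothing is known for $n>2$.

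In this paper we solve both problems, in every dimension, outside one structured class of derivations. Let $F\supset\K$ be a $D$-stable subfield of $K$. We say $D$ is \emph{locally finite over $F$} if, for each $a\in A$, the elements $a,Da,D^2a,\ldots$ span a finite dimensional $F$-vector space. We say $D$ is \emph{partially linear} if this holds for some $F$ with $\trdeg_\K F<n$.

Geometrically, a partially linear $D$ preserves a rational fibration with fibers of positive dimension, and is birationally the restriction to an invariant subvariety of a system
\[\dot u=v(u),\qquad \dot y=M(u)\,y,\]
where $u$ varies in the base of the fibration. Locally nilpotent and locally finite derivations are partially linear with $F=\K$, and so are Shamsuddin derivations, with $F=\K(x)$. A general derivation of $\pol$ of degree $d:=\max_i\deg D(x_i)\geq2$ is not (Proposition \ref{pro_weights}).

Below $N=N(n)$ is an integer which depends only on $n$. It is given in \eqref{eq_constants}.

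\begin{THM}\label{thm_A}
Let $D$ be a derivation of $\pol$ of degree $d$ which is not partially linear. Then we have:

$a)$ $\aut(D)$ is finite, of order at most $N^n(d-1)^n$.

$b)$ If $D'$ is a derivation of degree $d'$ and $\varphi$ is an injective endomorphism of $\pol$ with $\varphi D=D'\varphi$, then
\[\deg\varphi\leq N^n(d-1)^{n-1}(d'-1).\]
\end{THM}

Thus an infinite isotropy, algebraic or not, always forces the flow to be linear along a fibration. That fibration can be chosen invariant under $\aut(D)$ (Corollary \ref{cor_criterion}). This is the form which the question in \cite{BP} takes for arbitrary $n$; one cannot impose any condition on the base of the fibration (Examples \ref{exas}). Part $b)$ reduces conjugacy to $D$ to an explicit system of polynomial equations (Corollary \ref{cor_decide}). The exponent $n$ in part $a)$ is optimal.

For arbitrary $A$ we obtain an analogue of the de Franchis--Severi theorem, with a converse.

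\begin{THM}\label{thm_B}
Let $(A,D)$ be an affine differential domain.

$a)$ If $D$ is not partially linear, then for every affine differential domain $(A',D')$ there are only finitely many injective homomorphisms $\varphi:A\to A'$ with $\varphi D=D'\varphi$. In particular $\aut(D)$ is finite, and every injective endomorphism commuting with $D$ is an automorphism.

$b)$ If $D$ is partially linear and has no non-constant rational first integral, then this finiteness fails for some $(A',D')$.
\end{THM}

Over $\C$, the analytic classification of these derivations coincides with the algebraic one.

\begin{THM}\label{thm_C}
Suppose $\K=\C$, $X$ is smooth and $D$ is not partially linear. Let $D'$ be a polynomial vector field on $\C^p$, and let $f:\C^p\to X$ be a holomorphic map, of rank $n$ at some point, such that $df(D')=D\circ f$. Then $f$ is polynomial.

In particular, if $X=\C^n$, then every holomorphic automorphism conjugating $D$ to a polynomial vector field is polynomial, and only finitely many holomorphic automorphisms preserve $D$.
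\end{THM}

For H\'enon maps of $\C^2$ in place of vector fields, a result of this kind is due to Cantat and Dujardin \cite{CD}.

The three theorems come from the following one. Fix a projective resolution $U\to X$ on which $D$ is a regular vector field, with $U=X$ if $X$ is smooth (see \S\ref{subsec_gen}). A \emph{completion} is a smooth projective variety $Y\supset U$ such that $\Delta=Y\setminus U$ is a simple normal crossing divisor. Its \emph{polar divisor} $E$ is the smallest effective divisor for which $D$ is a section of $T_Y(-\log\Delta)(E)$. It is supported on $\Delta$.

\begin{THM}\label{thm_D}
If $D$ is not partially linear, then on every completion the linear system $|2(K_Y+\Delta)+NE|$ defines a map which is birational onto its image.
\end{THM}

Linear systems combining the canonical classes of a foliation and of its ambient space were studied on surfaces by Pereira and Svaldi \cite{PS} and by Spicer and Svaldi \cite{SS}; see \cite{SS,Xu} for bounds on automorphism groups. In any dimension, Lo Bianco, Pereira, Rousseau and Touzet \cite{LPRT} proved that a foliation has finitely many birational symmetries provided such a class is big and the singularities are $\varepsilon$-canonical. In Theorem \ref{thm_D} bigness is part of the conclusion, and the singularities of $D$ are arbitrary.

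The proof starts from a birational system $|2(K_Y+\Delta)+B|$, with $B$ a large divisor at infinity, and repeatedly halves $B$. The halving is possible when a certain Seshadri constant is large. When it is small, a theorem of Ein, K\"uchle and Lazarsfeld \cite{EKL} yields a linear differential equation of bounded order satisfied by all sections. A dimension count then shows that all their derivatives along $D$ satisfy the same equation, and this leads to partial linearity.

Section 2 contains these facts about differential equations and Seshadri constants. Theorem \ref{thm_D} is proven in Section 3, Theorems \ref{thm_B} and \ref{thm_A} in Section 4, and Theorem \ref{thm_C} in Section 5.

\section{Preparatory material}

\subsection{Generalities about derivations and forms}\label{subsec_gen}

The elements of $K$ whose derivatives span a finite dimensional $F$-space form an $F$-algebra. So local finiteness over $F$ may be checked on generators $a_1,\ldots,a_q$ of $A$. It persists if we replace $F$ with its algebraic closure in $K$, which is $D$-stable.

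Partial linearity is unaffected by extensions of algebraically closed fields $\K\subset\K'$. It clearly passes from $\K$ to $\K'$. Conversely, over $\K'$ it is witnessed by generators $u_j$ of $F$, expressions of the $Du_j$ in terms of them, linear differential equations for the $a_i$, and the vanishing of all $du_{j_1}\wedge\cdots\wedge du_{j_n}$. These are constructible conditions over $\K$ on finitely many scalars, so they have a solution in $\K$.

A counterexample to Theorem \ref{thm_A}, \ref{thm_B}$\,a)$ or \ref{thm_D} would involve only countably many scalars. Hence \emph{we assume $\K=\C$ from now on}, except in the proof of Theorem \ref{thm_B}$\,b)$.

By a theorem of Seidenberg \cite{Se}, a derivation of a noetherian domain containing $\mathbb Q$ preserves its integral closure. Vector fields on a normal variety lift to its functorial resolution \cite[\S4]{GKK}. This provides the resolution $U\to X$ of the introduction.

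For $m\geq0$ let $\omega^m=(\Omega^n_{K/\C})^{\otimes m}$ be the one dimensional $K$-space of rational $m$-canonical forms, and let $\nabla$ be the Lie derivative along $D$. After choosing a basis we have $\omega^m=K$ and $\nabla=D+h$ with $h\in K$. A subspace of $\omega^m$ is \emph{birational} if the ratios of its elements generate $K$.

We will use the Wronskian criterion in the following form. If $\mathfrak g$ is a set of derivations of a field and $C$ is their common kernel, then $g_0,\ldots,g_R$ are linearly independent over $C$ if and only if $\det(\theta_ig_j)\neq0$ for some compositions $\theta_0,\ldots,\theta_R$ of elements of $\mathfrak g$. Indeed, the space of vectors $(c_j)$ with $\sum c_j\theta g_j=0$ for all $\theta$ is $\mathfrak g$-stable. A nonzero member with minimal support and one entry equal to $1$ therefore has all its entries in $C$.

\subsection{Spaces of forms of bounded rank}

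A \emph{direction} is a nonzero $\C$-derivation $w$ of a finite extension $\wk$ of $K$. For a $\C$-subspace $V\subset\omega^m$ we denote by $\rk_wV$ the dimension of its span over the field $\ker w$. By the Wronskian criterion this number does not change when $\wk$ is enlarged. It does not change either when $V$ is multiplied by a nonzero form. If we identify $\omega^m$ with $K$, then $\rk_wV\leq r$ if and only if $V$ is annihilated by a monic operator
\[w^r+c_1w^{r-1}+\cdots+c_r,\qquad c_i\in\wk.\]
We put $V_j=V+\nabla V+\cdots+\nabla^jV$ and $V_\infty=\bigcup_jV_j$.

\begin{lem}\label{lem_stable}
If $\ell\geq\binom{n+r}{n}$ and $\rk_wV_\ell\leq r$, then $\rk_wV_\infty\leq r$.
\end{lem}
\begin{proof}
The differential operators of order $\leq r$ on $\wk$ form a left $\wk$-space of dimension $\binom{n+r}{n}$. Let $I_j$ be the subspace of those which annihilate $V_j$. Then $I_0\supset\cdots\supset I_\ell$, and $I_\ell$ contains a monic operator $P_0$ of order $r$ in $w$. The $\ell+1$ dimensions lie between $1$ and $\ell$, so $I_j=I_{j+1}$ for some $j<\ell$.

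If $P\in I_{j+1}$, then $[\nabla,P]=\nabla P-P\nabla$ has order $\leq r$ and annihilates $V_j$. Hence $I_j$ is stable under $[\nabla,\cdot\,]$, and its common kernel is $\nabla$-stable. That kernel contains $V$, so it contains $V_\infty$. In particular $P_0V_\infty=0$.
\end{proof}

The next proof propagates multiplicities along chains of curves. This device is borrowed from the work of Nadel \cite{Na}, Campana and Koll\'ar--Miyaoka--Mori on Fano varieties, and is also used in \cite{EKL}.

\begin{lem}\label{lem_chain}
Let $\calw$ be a nonempty finite set of directions. There is a $D$-stable subfield $F\subset K$, annihilated by all $w\in\calw$, with the following property. If $V\subset\omega^m$ is finite dimensional and $\rk_wV_\infty\leq r$ for all $w\in\calw$, then
\[\dim_FFV_\infty\leq\binom{n+nr}{n}.\]
The field $F$ does not depend on $m,V,r$, and $\trdeg F<n$.
\end{lem}
\begin{proof}
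We may assume that $\calw$ consists of derivations of a Galois extension $\wk/K$. We may also assume it is Galois-stable, since conjugate directions give the same rank. Let
\[\mathfrak g=\{(\operatorname{ad}D)^jw;\ w\in\calw,\ j\geq0\}\]
and let $C\subset\wk$ be its common kernel. This field is stable under $D$ and under the Galois group. Put $F=C\cap K$. Then $\trdeg F<n$, because a nonzero derivation annihilates $F$.

Write $R=\binom{n+nr}{n}$, identify $\omega^m$ with $K$, and suppose $g_0,\ldots,g_R\in V_\infty$ are linearly independent over $F$. They are independent over $C$, since a normalized relation with minimal support would be Galois-invariant. So $\det(\theta_ig_j)\neq0$ for some compositions $\theta_i$ of elements of $\mathfrak g$.

For $w\in\calw$ let $P_w$ be a monic operator of order $r$ in $w$ annihilating $V_\infty$. Take a smooth affine model of $\wk$ on which $D$, $h$, $V$, the $w$ and the $P_w$ are regular, and on which neither the $w$ nor $\det(\theta_ig_j)$ vanish. All elements of $V_\infty$ are regular there. We work in a small ball around a point $x$ of this model.

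Let $\phi_s$ be the local flow of $D$. For small $s$ and $g\in V_\infty$ we have
\[\sum_j\frac{s^j}{j!}\nabla^jg=u_s\cdot(g\circ\phi_s),\qquad u_s=\exp\int_0^sh\circ\phi_t\,dt,\]
and $P_w$ annihilates this function. Hence $V_\infty$ is annihilated by a monic operator of order $r$, with holomorphic coefficients, in the nowhere vanishing vector field
\[w_s=(\phi_s)_*w=\sum_j\frac{(-s)^j}{j!}(\operatorname{ad}D)^jw.\]

It follows that if $g\in V_\infty$ vanishes to order $\mu\geq r$ at a point, then it vanishes to order at least $\mu-r$ along the local trajectory of $w_s$ through that point. To see this, take coordinates centered there with $w_s=\partial/\partial z_1$. The Cauchy data $\partial_{z_1}^ig|_{z_1=0}$, $i<r$, lie in the ideal $(z_2,\ldots,z_n)^{\mu-r}$. The equation being linear, $g$ is a combination of them with holomorphic coefficients.

Since $nr$-jets at $x$ form a space of dimension $R$, some nontrivial combination $g=\sum c_jg_j$, $c_j\in\C$, vanishes to order $>nr$ on $M_0=\{x\}$. Suppose $M_i$ is an $i$-dimensional locally closed submanifold of the ball, at all points of which $g$ vanishes to order $>(n-i)r$. If some $w_s$ is not tangent to $M_i$ at a point, we flow a neighborhood of this point along $w_s$ for a short time. This gives a submanifold $M_{i+1}$ with the corresponding property.

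The process stops at some $i\leq n$. We obtain a submanifold $M$ on which $g$ vanishes and to which all $w_s$ are tangent. Differentiating in $s$, we see that all elements of $\mathfrak g$ are tangent to $M$. So $\theta_0g,\ldots,\theta_Rg$ vanish on $M$. This contradicts the non-vanishing of the determinant.
\end{proof}

\begin{cor}\label{cor_criterion}
$a)$ If there is a direction $w$ such that $\rk_w\sum_j\C D^ja<\infty$ for all $a\in A$, then $D$ is partially linear.

$b)$ Among the $D$-stable subfields which are algebraically closed in $K$ and over which $D$ is locally finite, there is a smallest one, $F_D$. It is stable under $\aut(D)$.
\end{cor}
\begin{proof}
Part $a)$ is Lemma \ref{lem_chain} with $m=0$. For $b)$, note that $K$ is such a subfield. If $F_1,F_2$ are two proper ones, let $\calw$ consist of bases of the spaces of derivations of $K$ over $F_1$ and over $F_2$. The lemma shows that $D$ is locally finite over a subfield of $F_1\cap F_2$. So a subfield of minimal transcendence degree in our class is contained in all the others.
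\end{proof}

\subsection{Models over a differential subfield}

Let $F\subset K$ be $D$-stable with $\trdeg F<n$, and let $Z$ be a normal projective $F$-variety with function field $K$. A prime divisor $\Theta\subset Z$ defines a valuation $\ord_\Theta$ which is trivial on $F$, and whose residue field has transcendence degree $n-1$ over $\C$. So $\Theta$ is also a prime divisor on some smooth complex model of $K$, and we use such a model to define $\ord_\Theta$ on $\omega^m$. We call $\Theta$ \emph{invariant} if $\ord_\Theta Dg\geq\ord_\Theta g$ for all $g\in K$.

\begin{lem}\label{lem_model}
$a)$ If every prime divisor $\Theta\subset Z$ is invariant or satisfies $A\subset\calo_\Theta$, then $D$ is locally finite over $F$.

$b)$ Let $S\subset\omega^m$ be a $\nabla$-stable $F$-space of finite dimension whose ratios generate $K$. Let $Z=Z(S)$ be the normalization of the projective $F$-variety defined by $S$, and let $\Theta\subset Z$ be non-invariant. If $S'\subset\omega^{m'}$ is any $\nabla$-stable $F$-space of dimension $\leq R$, then
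\[0\leq\ord_\Theta s<R\qquad\text{for all } s\in S'\setminus\{0\}.\]
\end{lem}
\begin{proof}
For $a)$, let $P$ be the divisor of poles of $a\in A$ on $Z$. All the $D^ja$ belong to $H^0(Z,\calo_Z(P))$, which is finite dimensional over $F$.

For $b)$, let $s_1,\ldots,s_p$ be a basis of $S$. Then $D$ preserves each ring $F[s_1/s_i,\ldots,s_p/s_i]$. By Seidenberg's theorem it preserves $\calo_\Theta$. Let $\theta$ be a uniformizer of this ring. As $\Theta$ is not invariant, $D\theta$ is a unit. Hence $\ord_\Theta\nabla s=\ord_\Theta s-1$ for every nonzero form $s$ with $\ord_\Theta s\neq0$. Forms of distinct orders are linearly independent over $F$, and the assertion follows.
\end{proof}

\subsection{Seshadri constants}

Let $L$ be a nef divisor on a smooth projective variety $Y$ of dimension $n$. The Seshadri constant $\varepsilon(L,y)$ is the largest $\varepsilon$ such that $\mu^*L-\varepsilon E_y$ is nef, where $\mu$ is the blow-up of $y$ and $E_y$ is its exceptional divisor. We use the following two results.

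\smallskip
\noindent(EKL) \cite[Thm.~3.1]{EKL}. Let $\alpha>0$ and let $\mathcal B\subset Y$ be a countable union of proper subvarieties. If $L^j\cdot Z\geq(j\alpha)^j$ for every irreducible $Z\not\subset\mathcal B$ of dimension $j\geq1$, then $\varepsilon(L,y)\geq\alpha$ for very general $y$.

\smallskip
\noindent(KV) Kawamata--Viehweg vanishing \cite[Thm.~9.1.18]{La}. Suppose an integral divisor $G$ is numerically the sum of a nef and big $\mathbb Q$-divisor and a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1)$. Then $H^i(Y,K_Y+G)=0$ for $i>0$.

\begin{lem}\label{lem_seshadri}
Let $V\subset\omega^m$ be finite dimensional and birational. Let $Y$ be a smooth projective model of $K$ on which $V$ defines a morphism $\psi$, and put $L=\psi^*\calo(1)$. Let $\alpha\geq1$ be an integer and $r=(n\alpha)^n+n$. If $\rk_wV>r$ for every direction $w$, then $\varepsilon(L,y)\geq\alpha$ for very general $y$.
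\end{lem}
\begin{proof}
Let $Y^\circ$ be a dense open set on which $\psi$ is an embedding. Call an irreducible curve meeting $Y^\circ$ \emph{small} if its image spans a projective subspace of dimension $<r$. Small curves form countably many algebraic families.

Suppose one of these families dominates $Y$. Cutting down its base, we get a family of small curves $\mathcal C\to T$ with $\mathcal C\to Y$ dominant and generically finite. A nonzero derivation $w$ of $\C(\mathcal C)$ over $\C(T)$ then has $\rk_wV\leq r$, contrary to the hypothesis. So $Y\setminus Y^\circ$ and all small curves lie in a countable union $\mathcal B$ of proper subvarieties.

If $Z\not\subset\mathcal B$ has dimension $j$ and $L^j\cdot Z<(j\alpha)^j$, then $\psi(Z)$ spans a projective subspace of dimension at most $\deg\psi(Z)+j-1<r$. A curve in $Z$ through a point outside $\mathcal B$ would then be small, which is absurd. So (EKL) applies.
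\end{proof}

\section{Derivations which are not partially linear}

From now on we fix the integers
\begin{equation}\label{eq_constants}
\alpha=2n(2n+5)+1,\quad r=(n\alpha)^n+n,\quad R=\binom{n+nr}{n},\quad N=(n+1)R.
\end{equation}
We have not tried to make them small.

Let $Y$ be a completion, with boundary $\Delta$ and polar divisor $E$. For an effective divisor $B$ supported on $\Delta$ we put
\[V(m,B)=H^0\big(Y,m(K_Y+\Delta)+B\big)\subset\omega^m.\]
Clearly $V(m,B)V(m',B')\subset V(m+m',B+B')$. Locally $D=D_0/u$, where $D_0$ is a logarithmic vector field and the monomial $u$ is an equation of $E$. Since $D_0u/u$ is regular, we get
\begin{equation}\label{eq_nabla}
\nabla V(m,B)\subset V(m,B+E).
\end{equation}

The \emph{Jacobian} of $s_0,\ldots,s_n\in\omega^2$ is
\[J(s_0,\ldots,s_n)=s_0^{n+1}\,d(s_1/s_0)\wedge\cdots\wedge d(s_n/s_0)\in\omega^{2n+3}.\]
If $s_i=g_ie$, with $g_i\in K$ and $e\in\omega^2$, it equals
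\begin{equation}\label{eq_jac}
e^{n+1}\sum_i(-1)^ig_i\,dg_0\wedge\cdots\wedge\widehat{dg_i}\wedge\cdots\wedge dg_n.
\end{equation}
So $J$ is $\C$-multilinear, and Jacobians of elements of $V(2,B)$ lie in $V(2n+3,(n+1)B)$. As $J$ commutes with local biholomorphisms, $\nabla$ satisfies the Leibniz rule with respect to it. If $V(2,B)$ is birational, one of its Jacobians is nonzero.

\begin{pro}\label{pro_small}
Suppose $V(2,B)$ is birational and
\[\rk_wV\big(2n+5,(n+2)B+NE\big)\leq r\]
for some direction $w$. Then $D$ is partially linear.
\end{pro}
\begin{proof}
Consider the spaces
\[V^1=V(2,B),\quad V^2=V(2n+3,(n+1)B),\quad V^3=V(2n+1,nB+nRE).\]
Take a nonzero $s\in V^1$ and a nonzero Jacobian $J\in V^2$ of elements of $V^1$. By \eqref{eq_nabla}, the spaces $J\cdot V^1_R$, $s\cdot V^2_R$ and $s^2\cdot V^3_R$ are contained in $V(2n+5,(n+2)B+NE)$. So $\rk_wV^i_R\leq r$ for $i=1,2,3$.

By Lemmas \ref{lem_stable} and \ref{lem_chain} there is a $D$-stable field $F$, with $\trdeg F<n$, such that the $\nabla$-stable $F$-spaces $S^i=FV^i_\infty$ all have dimension $\leq R$. Let $Z=Z(S^1)$. By Lemma \ref{lem_model}$\,a)$ it suffices to exclude a non-invariant prime divisor $\Theta\subset Z$ with $A\not\subset\calo_\Theta$. Suppose there is one. We will construct an element of $V^3$ with a pole along $\Theta$, which contradicts Lemma \ref{lem_model}$\,b)$.

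By that lemma $j:=\ord_\Theta J$ lies in $[0,R)$, and its proof shows that $\nabla^jJ$ has order $0$. This form is a sum of Jacobians of elements of $V^1_j\subset S^1\cap V(2,B+RE)$. Those elements have order $\geq0$, and so do their Jacobians. Hence there are $s_0,\ldots,s_n\in V(2,B+RE)$, of order $\geq0$, whose Jacobian has order $0$. By \eqref{eq_jac} one of them, say $s_0$, has order $0$, and $\psi=(s_0:\cdots:s_n)$ is \'etale at the generic point of $\Theta$.

Choose a birational morphism $Y'\to Y$, with $Y'$ smooth and projective, such that $\Theta$ is a smooth divisor on $Y'$ and $\psi:Y'\to\P^n$ is a morphism. The divisor $L=-\min_i\dv(s_i/s_0)$ represents $\psi^*\calo(1)$. It is nef and big, and $\Theta$ is not one of its components.

Projection from a point outside the hypersurface $\psi(\Theta)$ gives a generically finite morphism $\Theta\to\P^{n-1}$. Its ramification divisor shows that $H^0(\Theta,K_\Theta+nL|_\Theta)\neq0$. By (KV) we have $H^1(Y',K_{Y'}+nL)=0$, so every such section lifts to a section of $K_{Y'}+\Theta+nL$. Thus there is a rational $n$-form $\eta$ with
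\[\dv\eta+\Theta+nL\geq0,\qquad\ord_\Theta\eta=-1.\]
The form $\sigma=\eta s_0^n$ has order $-1$ along $\Theta$, and on $Y'$ it satisfies
\[\dv\sigma\geq-\Theta+n\min_i\dv s_i.\]
Since $A\not\subset\calo_\Theta$, the image of $\Theta$ in $Y$ lies in $\Delta$. So on $Y$ we have $\dv\sigma\geq-\Delta-n(2\Delta+B+RE)$. This means $\sigma\in V^3$, as required.
\end{proof}

\begin{pro}\label{pro_large}
Let $m=2n+5$. Suppose $V(m,B)$ is birational and $\rk_wV(m,B)>r$ for every direction $w$. Then $V(2,\lfloor B/m\rfloor)$ is birational.
\end{pro}
\begin{proof}
Take a resolution $\pi:Y'\to Y$ of the linear system, so that
\[\pi^*\big(m(K_Y+\Delta)+B\big)\sim L+\Phi.\]
Here the moving part $L$ is free, $\Phi\geq0$ is the fixed part, and $\Phi+\pi^*\Delta$ has simple normal crossing support. Put
\[G=\pi^*(K_Y+\Delta)+\big\lceil(\pi^*B-\Phi)/m\big\rceil.\]
Then $G\equiv L/m+\Gamma$, where $\Gamma$ has simple normal crossings and coefficients in $[0,1)$.

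By Lemma \ref{lem_seshadri} we have $\varepsilon(L,y)\geq\alpha$ outside a countable union of proper subvarieties, which we may assume to contain the support of $\Gamma$. Let $\mu$ be the blow-up of two distinct points $y_1,y_2$ outside this union, with exceptional divisors $E_1,E_2$. Since $\alpha>2nm$, the divisor
\[\frac{\mu^*L}{m}-nE_1-nE_2=\Big(\frac1m-\frac{2n}{\alpha}\Big)\mu^*L+\frac n\alpha\sum_{i=1}^2(\mu^*L-\alpha E_i)\]
is nef and big. So (KV) gives $H^1\big(\mu^*(K_{Y'}+G)-E_1-E_2\big)=0$, and $|K_{Y'}+G|$ separates $y_1$ from $y_2$. Hence this system is birational. Finally, as $B$ is supported on $\Delta$,
\[\pi_*(K_{Y'}+G)\leq2K_Y+\Delta+\lceil B/m\rceil\leq2(K_Y+\Delta)+\lfloor B/m\rfloor.\qedhere\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_D}}. Since $X$ is affine, there is a nonzero regular bicanonical form $s$ on $U$. For large $B$ the space $V(2,B)$ contains $s,a_1s,\ldots,a_qs$, so it is birational.

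Now let $B$ be any divisor for which $V(2,B)$ is birational, and put $B^*=(n+2)B+NE$. The space $V(2n+5,B^*)$ contains $J\cdot V(2,B)$ for a nonzero Jacobian $J$, so it is birational. By Proposition \ref{pro_small} its rank exceeds $r$ in every direction. Since $B^*/(2n+5)\leq(B+NE)/2$, Proposition \ref{pro_large} shows that
\[V\big(2,\lfloor(B+NE)/2\rfloor\big)\]
is birational. After finitely many repetitions we reach a divisor $B\leq NE$. \qed

\medskip
If one completion dominates another, then its space $V(2,NE)$ is contained in that of the other. Any two completions are dominated by a third. Therefore
\[V(D):=\bigcap_YH^0\big(Y,2(K_Y+\Delta)+NE\big)\]
equals one of these finite dimensional spaces. By Theorem \ref{thm_D}, \emph{$V(D)$ is birational whenever $D$ is not partially linear}.

\begin{lem}\label{lem_pull}
Let $\varphi:(A,D)\to(A',D')$ be an injective homomorphism of affine differential domains, and let $f:\spec A'\to X$ be the induced morphism. Let $Y'$ be a completion for $(A',D')$, with boundary $\Delta'$ and polar divisor $E'$. Then $f^*$ embeds $V(D)$ in
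\[V'=H^0\big(Y',\Omega^n_{Y'}(\log\Delta')^{\otimes2}(NE')\big).\]
\end{lem}
\begin{proof}
The map $f^*$ is injective because $f$ is dominant. Let $s\in V(D)$. We check the assertion at the generic point of each prime divisor $\Gamma\subset Y'$.

Suppose first that $\varphi(A)\subset\calo_\Gamma$, as happens whenever $\Gamma\not\subset\Delta'$. Since $U\to X$ is proper, $f$ defines a morphism to $U$ near that point. So $f^*s$ is regular there.

Otherwise $\Gamma\subset\Delta'$, and $\ord_\Gamma\circ\varphi$ is a nontrivial valuation of $K$ with no center on $U$. A nontrivial restriction of a divisorial valuation is divisorial. So it equals $c\cdot\ord_\Theta$, where $c\geq1$ and $\Theta$ is a boundary component of some completion $Y$. Logarithmic $1$-forms are generated by the $dg/g$, so the multiplicity of $\Theta$ in $E$ is
\[e_\Theta=\max\big(0,\ \max_{g\in K^*}-\ord_\Theta(Dg/g)\big).\]
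The same formula gives the multiplicity $e_\Gamma$ of $\Gamma$ in $E'$, and hence $ce_\Theta\leq e_\Gamma$. Logarithmic forms pull back to logarithmic forms. So $f^*s$, as a section of $\Omega^n_{Y'}(\log\Delta')^{\otimes2}$, has a pole of order at most $cNe_\Theta\leq Ne_\Gamma$ along $\Gamma$.
\end{proof}

\section{Isotropy and conjugation}

\subsection{Affine differential domains}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{thm_B}}. We begin with $a)$, keeping the notation of Lemma \ref{lem_pull}. Let $K'$ be the fraction field of $A'$ and fix a $K'$-basis of $(\Omega^n_{K'})^{\otimes2}$. The coordinates of the elements of $V'$ span a finite dimensional $\C$-space $W\subset K'$.

Let $s_1,\ldots,s_p$ be a basis of $V(D)$. For any $\varphi$ as in the statement, the $f^*s_j$ are nonzero and proportional over $K'$. Taking a coordinate in which they do not vanish, we find $w_j\in W$ with $\varphi(s_j/s_1)=w_j/w_1$. As $V(D)$ is birational, each generator $a_i$ of $A$ is a quotient of two homogeneous polynomials of equal degree in the $s_j$. So $\varphi(a_i)$ is a quotient of two elements of a finite dimensional space which does not depend on $\varphi$.

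A valuation takes finitely many values on such a space. Thus the poles of the $\varphi(a_i)$ along $\Delta'$ are bounded, and the $\varphi(a_i)$ lie in a fixed finite dimensional subspace $A'_0\subset A'$. The differential homomorphisms sending all $a_i$ into $A'_0$ form an algebraic subset of $(A'_0)^q$. The injective ones form the open subset where the $d\varphi(a_i)$ have rank $n$.

If this set is infinite, it contains an irreducible affine curve $T$. Writing $X'=\spec A'$, we get a dominant morphism $\Psi:X'\times T\to X$ which is not constant on a general curve $\{x'\}\times T$. If $\Psi^*a=\sum b_l\otimes c_l$, then
\[\Psi^*D^ja=\sum_l D'^jb_l\otimes c_l\qquad\text{for all }j.\]
At a general point of $X'\times T$, the differential of $\Psi$ is onto and does not vanish along $T$. So there is an irreducible $Z\subset X'$ of dimension $n-1$ such that $Z\times T\to X$ is dominant. A nonzero derivation $w$ of $\C(Z\times T)$ over $\C(Z)$ is a direction, and the formula above gives $\rk_w\sum_j\C D^ja<\infty$ for all $a\in A$. By Corollary \ref{cor_criterion}, $D$ is partially linear: contradiction.

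In particular, an injective endomorphism $\varphi$ commuting with $D$ satisfies $\varphi^i=\varphi^j$ for some $i<j$. Hence $\varphi^{j-i}=id$.

We now prove $b)$, over any $\K$. Let $D$ be locally finite over $F$, with $\trdeg F<n$. The $a_i$ lie in a $D$-stable $F$-subspace of $K$ with a finite basis $y=(y_1,\ldots,y_p)$. Then $K=F(y)$ and $Dy=My$ for a matrix $M$ over $F$.

The field of constants of $K$ is $\K$, so this system has a Picard--Vessiot extension $P$ over $K$ (see \cite[Ch.~1]{PuSi}). The vector $y$ is a $\K$-linear combination of the columns of a fundamental matrix. Hence $P$ is also a Picard--Vessiot extension of $F$. Let $H$ be its Galois group over $F$, so that $P^H=F$.

The elements of $H$ have infinitely many distinct restrictions to $A$, since otherwise $K$ would be algebraic over $F$. The $H$-orbits of the $a_i$ span a finite dimensional $\K$-space. Take a finitely generated $\K$-algebra containing this space and having fraction field $P$. After inverting one element it becomes $D$-stable, and this is the required $A'$. \qed

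\subsection{Polynomial rings}

\begin{lem}\label{lem_quot}
Let $G\subset\aut(D)$ be a finite subgroup. If the restriction of $D$ to $A^G$ is partially linear, then so is $D$.
\end{lem}
\begin{proof}
Let $D|_{A^G}$ be locally finite over $F\subset K^G$, with $\trdeg F<n$. Take a finite dimensional $D$-stable $F$-space $S\subset K^G$ containing $1$ and generators of $A^G$. Let $Z$ be the normalization of $Z(S)$ in $K$. Let $\Theta\subset Z$ be a prime divisor with $A\not\subset\calo_\Theta$, and let $\Theta_1\subset Z(S)$ be its image.

Since $A$ is integral over $A^G$, some element of $S$ has a pole along $\Theta_1$. By Lemma \ref{lem_model}$\,b)$, $\Theta_1$ is invariant. On suitable complex models, near a general point of $\Theta$, the quotient map has the form $(z_1^c,z_2,\ldots,z_n)$ with $\Theta=(z_1=0)$. Logarithmic vector fields lift under this map, so $\Theta$ is invariant. We conclude by Lemma \ref{lem_model}$\,a)$.
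\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_A}}. We have $d\geq2$, since otherwise $D$ is locally finite. On the completion $\P^n$, the boundary $\Delta$ is the hyperplane at infinity and $E\leq(d-1)\Delta$. Put $\omega_0=dx_1\wedge\cdots\wedge dx_n$ and $T=N(d-1)$. The elements of $V(2,NE)$ are then of the form $g\omega_0^2$, where $g$ is a polynomial of degree $\leq T-2n$.

By Theorem \ref{thm_B} the group $G=\aut(D)$ is finite. By Lemma \ref{lem_quot} the ratios of $V(D|_{A^G})$ generate $K^G$. Applying Lemma \ref{lem_pull} to the inclusion $A^G\subset A$, we find polynomials $g_0,\ldots,g_n$ of degree $\leq T$ such that the $g_i/g_0$, $i\geq1$, form a transcendence basis of $K^G$. B\'ezout's theorem gives
\[|G|=[K:K^G]\leq[K:\C(g_1/g_0,\ldots,g_n/g_0)]\leq T^n,\]
which proves $a)$.

For $b)$, since $V(D)$ is birational, there are algebraically independent polynomials $g_1,\ldots,g_n$, of degrees $d_i\leq T$, with $g_i\omega_0^2\in V(D)$. The pull-back of $g_i\omega_0^2$ is $\varphi(g_i)\operatorname{Jac}(\varphi)^2\omega_0^2$. So Lemma \ref{lem_pull} gives $d'\geq2$ and $\deg\varphi(g_i)\leq T':=N(d'-1)$.

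Perron's theorem (see \cite[\S3]{Je}) says that $n+1$ non-constant polynomials in $n$ variables satisfy a nonzero relation whose weighted degree is at most the product of their degrees, each polynomial being weighted by its degree. Applied to $g_1,\ldots,g_n,x_j$ it gives
\[\sum_{l=0}^{e}Q_l(g_1,\ldots,g_n)\,x_j^l=0,\qquad Q_e\neq0,\qquad\deg Q_l\leq\frac{d_1\cdots d_n}{\min_i d_i}\leq T^{n-1}.\]
Here $e\geq1$, because the $g_i$ are algebraically independent. Apply $\varphi$ to this relation. The leading coefficient remains nonzero, so
\[e\deg\varphi(x_j)\leq T^{n-1}T'+(e-1)\deg\varphi(x_j).\]
This proves $b)$. \qed

\begin{cor}\label{cor_decide}
There is an algorithm which, given derivations $D,D'$ of a polynomial ring over $\overline{\mathbb Q}$, with $D$ not partially linear, decides whether they are conjugate and lists all conjugating automorphisms. In particular it computes $\aut(D)$.
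\end{cor}
\begin{proof}
If $\varphi D\varphi^{-1}=D'$, then $D'$ is not partially linear either. So Theorem \ref{thm_A} bounds the degrees of $\varphi$ and of $\psi=\varphi^{-1}$. The conditions $\varphi\psi=\psi\varphi=id$ and $\varphi D=D'\varphi$ are then an explicit polynomial system in their coefficients, with finitely many solutions.
\end{proof}

\subsection{Examples}

\begin{pro}\label{pro_weights}
Give positive integer weights $p_i$ to the variables $x_i$. Suppose the leading homogeneous part $D_0$ of a derivation $D$ of $\pol$ raises weights by $\delta>0$ and vanishes only at the origin. Then $D$ is not partially linear.
\end{pro}
\begin{proof}
Suppose $D$ is locally finite over $F$, with $\trdeg F<n$. There is a rational-valued valuation $\nu$ of the algebraic closure of $K$, trivial on $F$, with $\mu=\max_i(-\nu(x_i)/p_i)>0$. The numbers $\nu(D^jx_i)$ are bounded below.

Choose $\tau$ with $\nu(\tau)=\mu$, and let $c\neq0$ be the vector of residues of the $\tau^{p_i}x_i$. The residue of $\tau^{p_i+j\delta}D^jx_i$ is $(D_0^jx_i)(c)$, so it vanishes for large $j$. Hence the formal trajectory $\gamma(t)$ of $D_0$ through $c$ is polynomial. It is not constant, because $D_0(c)\neq0$.

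Let $e=\max_i\deg\gamma_i/p_i>0$, and let $b_i$ be the coefficient of $t^{ep_i}$ in $\gamma_i$. Then $b\neq0$. Comparing coefficients of $t^{e(p_i+\delta)}$ in $\dot\gamma_i=(D_0x_i)(\gamma)$ gives $D_0(b)=0$: contradiction.
\end{proof}

\begin{exas}\label{exas}
$a)$ Proposition \ref{pro_weights} applies to $\sum x_i^d\partial_{x_i}$ for $d\geq2$. The isotropy of this derivation contains $n!(d-1)^n$ linear maps, so the exponent in Theorem \ref{thm_A}$\,a)$ is optimal. It also applies to the derivation associated with $y^{(n)}=P(y)$, where $\deg P=d\geq2$, with the weights $p_i=n+(i-1)(d-1)$.

$b)$ Let $(A_0,D_0)$ be arbitrary and consider $D=D_0+y\partial_z$ on $A_0[y,z]$. It commutes with $z\mapsto z+P(y)$ for every polynomial $P$. So a non-algebraic isotropy imposes no condition on the base of the fibration.

$c)$ The conclusions of Theorems \ref{thm_A} and \ref{thm_C} can fail for partially linear derivations. The derivation $x\partial_x+my\partial_y$ has degree one and commutes with $(x,y+x^m)$. The derivations $\partial_x$ and $\partial_x+y\partial_y$ are conjugate by $(x,e^xy)$, but only the first is locally nilpotent.
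\end{exas}

Our results do not describe the isotropy of a partially linear derivation, beyond showing that it preserves $F_D$. One cannot simply argue by induction, because the action of $\aut(D)$ on $F_D$ is only birational.

\smallskip
\noindent{\bf Question.} If $D$ has no non-constant rational first integral, which groups of automorphisms of $F_D$ can be induced by $\aut(D)$?

\section{Holomorphic conjugations}

We follow the classical pattern of deducing algebraicity from the lemma on the logarithmic derivative, as in \cite{GK,Vi}. That lemma controls the size of $D$ along $f$. However, $D$ is smaller than $E$ predicts near the zeros of the corresponding section of $T_Y(-\log\Delta)(E)$. We deal with this by averaging over a tower of completions.

\medskip
\noindent{\bf Proof of Theorem \ref{thm_C}}. Order the coordinates of $\C^p$ so that $\tau=df(\partial_1\wedge\cdots\wedge\partial_n)$ is not identically zero. For $s\in V(D)\setminus\{0\}$, the function $s_f=s(\tau\otimes\tau)$ is entire and nonzero.

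Write $\langle u\rangle$ for the mean of a function $u$ on the sphere of radius $t\geq2$, and put
\[T(t)=\big\langle\log^+\max_i|a_i\circ f|\big\rangle.\]
For $g\in K^*$, the Nevanlinna characteristic of $g\circ f$ is $O(T(t)+1)$. We denote by $S(t)$ any quantity which is $O(\log^+T(t)+\log t)$ outside a set of finite measure. The lemma on the logarithmic derivative \cite{Vi} gives
\[\big\langle\log^+|\partial_i(g\circ f)/(g\circ f)|\big\rangle=S(t).\]

We define completions $Y_0,Y_1,\ldots$, with boundaries $\Delta_j$ and polar divisors $E_j$, starting from any $Y_0$. On $Y_j$ consider the fractional ideal generated by $1$ and the coefficients of $D$ in local frames of $T_{Y_j}(-\log\Delta_j)$. It is trivial on $X$. So there is a completion $\pi:Y_{j+1}\to Y_j$ on which it becomes $\calo(G_j)$, for an effective divisor $G_j$. Let $Q_j\geq0$ be the divisor of the determinant of
\[d\pi:T_{Y_{j+1}}(-\log\Delta_{j+1})\to\pi^*T_{Y_j}(-\log\Delta_j).\]
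Cramer's rule gives $E_{j+1}\leq G_j+Q_j$.

Fix a Hermitian metric on each $T_{Y_j}(-\log\Delta_j)$, and denote by $\|\cdot\|_j$ the induced norms on tensors over $X$. Put $\rho_j=\max(1,\|D\|_j)$, and let $\kappa_j$ be the ratio $\|\cdot\|_{j+1}/\|\cdot\|_j$ of the two norms on $\bigwedge^nT_X$. Locally on $Y_{j+1}$, the functions $1/\rho_j$ and $1/\kappa_j$ are comparable to the absolute values of equations of $G_j$ and $Q_j$, respectively. So $\kappa_j$ is bounded away from zero, and for $s\in V(D)$ we have on $X$
\begin{equation}\label{eq_norm}
\|s\|_{j+1}=O\big((\rho_j\kappa_j)^N\big).
\end{equation}

The logarithmic cotangent bundle of $Y_j$ is locally generated by forms $dg/g$, and $Y_j$ is compact. Hence $\langle\log^+\|df(\partial_i)\|_j\rangle=S(t)$. Put $v_j=\|\tau\|_j$. Since $D\circ f=df(D')$ and $D'$ is polynomial, we deduce
\[\langle\log^+v_j\rangle=S(t),\qquad\langle\log\rho_j\circ f\rangle=S(t).\]
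Now $|s_f|=(\|s\|_{j+1}\circ f)\,v_{j+1}^2$ and $\kappa_j\circ f=v_{j+1}/v_j$. So \eqref{eq_norm} gives
\[\langle\log^+|s_f|\rangle\leq N\langle\log v_{j+1}\rangle-N\langle\log v_j\rangle+S(t).\]
Adding these inequalities for $j=0,\ldots,\ell-1$ we obtain
\begin{equation}\label{eq_sum}
\ell\,\langle\log^+|s_f|\rangle\leq-N\langle\log v_0\rangle+S(t).
\end{equation}

On the other hand $|s_f|=(\|s\|_0\circ f)\,v_0^2$. The function $\|s\|_0$ has polynomial growth in the $a_i$, and $\langle\log|s_f|\rangle$ is bounded below by subharmonicity. So $-\langle\log v_0\rangle\leq cT(t)+O(1)$, with $c$ independent of $\ell$.

Finally, the $a_i$ are rational functions of the ratios of a basis of $V(D)$. Hence
\[T(t)\leq c'\max_s\langle\log^+|s_f|\rangle+O(1),\]
where $s$ runs over that basis and $c'$ is independent of $\ell$. Together with \eqref{eq_sum} this yields
\[T(t)\leq\frac{Ncc'}{\ell}\,T(t)+S(t).\]
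Taking $\ell>2Ncc'$, we get $T(t)=O(\log t)$ outside a set of finite measure. So the entire functions $a_i\circ f$ are polynomials.

If $X=\C^n$ and $f$ is a holomorphic automorphism, then $f$ is a bijective polynomial map, hence a polynomial automorphism. The last assertion now follows from Theorem \ref{thm_A}. \qed

\begin{thebibliography}{LPRT}

\bibitem[BP]{BP} R. Baltazar, I. Pan, \emph{On the automorphism group of a polynomial differential ring in two variables}, arXiv:1910.05278.

\bibitem[CD]{CD} S. Cantat, R. Dujardin, \emph{Holomorphically conjugate polynomial automorphisms of $\C^2$ are polynomially conjugate}, arXiv:2403.19621.

\bibitem[CF]{CF} S. Cantat, C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. 561 (2003).

\bibitem[CMP]{CMP} G. Cousin, L. G. Mendes, I. Pan, \emph{Birational geometry of foliations associated to simple derivations}, arXiv:1701.00790.

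\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[GKK]{GKK} D. Greb, S. Kebekus, S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010).

\bibitem[GK]{GK} P. Griffiths, J. King, \emph{Nevanlinna theory and holomorphic mappings between algebraic varieties}, Acta Math. 130 (1973).

\bibitem[Je]{Je} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. 162 (2005).

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LPRT]{LPRT} F. Lo Bianco, J. V. Pereira, E. Rousseau, F. Touzet, \emph{Rational endomorphisms of codimension one holomorphic foliations}, arXiv:2007.12541.

\bibitem[MMS]{MMS} S. C. Mishra, D. Mondal, P. Shukla, \emph{On the isotropy group of monomial derivations}, arXiv:2608.13013.

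\bibitem[MPR]{MPR} P.-L. Montagard, I. Pan, A. Rittatore, \emph{On polynomial automorphisms commuting with a simple derivation}, arXiv:2412.09519.

\bibitem[Na]{Na} A. Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Pa]{Pa} I. Pan, \emph{A characterization of local nilpotence for dimension two polynomial derivations}, arXiv:2012.03773.

\bibitem[PS]{PS} J. V. Pereira, R. Svaldi, \emph{Effective algebraic integration in bounded genus}, Algebr. Geom. 6 (2019).

\bibitem[PuSi]{PuSi} M. van der Put, M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem[Se]{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966).

\bibitem[SS]{SS} C. Spicer, R. Svaldi, \emph{Effective generation for foliated surfaces: results and applications}, J. Reine Angew. Math. 795 (2023).

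\bibitem[Vi]{Vi} A. Vitter, \emph{The lemma of the logarithmic derivative in several complex variables}, Duke Math. J. 44 (1977).

\bibitem[Xu]{Xu} S. Xu, \emph{Birational automorphism bounds for general-type foliations on surfaces via pluricanonical indices}, arXiv:2608.29900.

\end{thebibliography}

\end{document}
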